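\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\iRe}{Re}
\DeclareMathOperator{\iIm}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Imax}{I_{\mathrm{max}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[A short proof of a blow-up criterion below scaling]{A short proof of the blow-up criterion below scaling for radial defocusing energy-supercritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bulut's blow-up criterion below scaling, with its exponential scattering bound, for radial solutions of $iu_t+\Delta u=|u|^6u$ on $\R^3$. We reduce the problem to an integral inequality for the scalar function $t\mapsto\norm{u(t)}_{L^{15}}$, and control the contribution of distant times by averaging the Morawetz estimate over dyadic time scales. No concentration argument or combinatorial selection of intervals is needed. Along the way we show that a bound $E\geq1$ on the critical Sobolev norm implies the bound $\exp(CE^{108})$ on the scattering norm.
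\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of the defocusing nonlinear Schr\"odinger equation
\begin{align}
\label{eq-nls}\left\lbrace\begin{array}{rl}iu_t+\Delta u&=|u|^6u,\quad (t,x)\in I\times\R^3,\\
u|_{t=0}&=u_0\in\dot H^{s_c}(\R^3),\end{array}\right.
\end{align}
where $s_c=7/6$. The rescaling
\begin{align}
\label{eq-scaling}u(t,x)\mapsto\lambda^{1/3}u(\lambda^2t,\lambda x)
\end{align}
maps solutions to solutions and leaves the $\dot H^{s_c}$ norm unchanged. The problem is locally well posed in this space. Since $s_c>1$, however, conservation of mass and energy gives no bound on the critical norm.

The known scattering results for general large data in this regime are conditional. Using concentration compactness, Killip and Visan \cite{KV} proved for a range of powers in dimensions $d\geq5$ that solutions bounded in the critical Sobolev space are global and scatter. Murphy \cite{Murphy} proved the same for radial solutions in three dimensions. These arguments give no explicit bound on the scattering norm. For some supercritical powers, defocusing solutions do blow up. This was shown by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} in certain dimensions $d\geq5$, and a recent preprint \cite{BCGS} treats the nonlinearity $|u|^{26}u$ on $\R^3$.

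Bulut \cite{Bulut} showed that, for data with extra regularity, it is enough to control a norm slightly below the critical one. Our purpose is to give a simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.1]{Bulut}}]
\label{thm-main}
There is an absolute constant $C>0$ for which the following holds. Given $E\geq1$ and $M>0$, one can find $\delta_0=\delta_0(E,M)>0$ such that, whenever $0<\delta<\delta_0$, the datum $u_0$ is radial with
$$\norm{u_0}_{\dot H^{s_c}\cap\dot H^{s_c+1}}\leq M,$$
and the maximal-lifespan solution $u:\Imax\times\R^3\to\mathbb{C}$ of \eqref{eq-nls} obeys
\begin{align}
\label{eq-hyp}\norm{u}_{L_t^\infty(\Imax;\dot H^{s_c-\delta})}\leq E,
\end{align}
we have $\Imax=\R$ and
$$\norm{u}_{L^{15}_{t,x}(\R\times\R^3)}\leq C\exp\big(C(EM^\delta)^C\big).$$
\end{theorem}

As in \cite{Bulut}, a \emph{solution} on an interval $I$ is a function that lies in $C_t(J;\dot H^{s_c})\cap L^{15}_{t,x}(J\times\R^3)$ for each compact $J\subset I$ and satisfies Duhamel's formula
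$$u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}\big[|u|^6u\big](s)\,ds,\qquad t_0,t\in I.$$

The difficulty of the theorem lies in the next estimate, which is \cite[Proposition 1.2]{Bulut} with an explicit exponent. We have not tried to optimize this exponent.

\begin{proposition}
\label{prop-main}
There is an absolute constant $C_0$ such that, if $E\geq1$ and $u$ is a radial solution on a compact interval $I$ with $\sup_{t\in I}\norm{u(t)}_{\dot H^{s_c}}\leq E$, then
$$\int_I\int_{\R^3}|u|^{15}\,dx\,dt\leq\exp(C_0E^{108}).$$
\end{proposition}

The only earlier proof of such a bound that we know is the one in \cite{Bulut}, which adapts the energy-critical arguments of Bourgain \cite{B} and Tao \cite{Tao}. It divides time into intervals on which $u$ has a fixed small norm, discards the exceptional ones, and finds a bubble of mass on each of the others. It then extracts a cascade of these intervals by a combinatorial recursion, and bounds the length of the cascade by Hardy's inequality.

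Our proof has none of these steps except the appeal to Hardy's inequality. It rests on two observations. First, a decay estimate for $e^{it\Delta}$ turns Duhamel's formula into an integral inequality in the time variable alone (Lemma \ref{lem-scalar}). Second, scaling suggests that the weighted Morawetz integral $\iint t^{-2/3}|x|^{-1}|u|^8\,dx\,dt$ over $N$ dyadic time scales has size $N$, but it is in fact $O(E^6N^{5/6})$ (Lemma \ref{lem-morawetz}). Consequently, among $O(E^{108})$ consecutive scales there is one at which the contribution of distant times to the integral inequality is small. At that scale the inequality closes as it does for small data.

Several ingredients are borrowed. The localized form of the Lin--Strauss Morawetz estimate \cite{LS} and the control of local mass are due to Bourgain \cite{B} and Grillakis \cite{G}, and we use the regularized weight from \cite{Tao}. Hardy's inequality is used to count scales in \cite{B,Tao,Bulut}. Closest to Lemma \ref{lem-morawetz} is the work of Merle and Rapha\"el \cite{MR} on a focusing problem, where a virial estimate at radius $K\sqrt{t}$ is tied to the local mass at a single time, and these masses are summed over many scales. The comparison with the free waves issuing from both ends of $I$ is from \cite{Tao}. Inserting Morawetz smallness into Duhamel's formula is a classical strategy for energy-subcritical equations; see \cite{LS} and, more recently, \cite{DM}. Finally, the deduction of Theorem \ref{thm-main} from Proposition \ref{prop-main} is the continuity argument of \cite{Bulut}, which was motivated there by work of Roy and of Colombo and Haffter on wave equations. What we believe to be new is the use of Lemmas \ref{lem-scalar} and \ref{lem-morawetz}, through the averaging in Lemma \ref{lem-short}, in place of the concentration and selection arguments.

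\subsection*{Outline of the paper}

Section \ref{sec-prelim} states the standard facts on which we rely. Proposition \ref{prop-main} is proved in Section \ref{sec-prop}, and Theorem \ref{thm-main} in Section \ref{sec-thm}. No result of \cite{Bulut}, and no large-data scattering theorem, is used.

\section{Preliminaries and Strichartz estimates}
\label{sec-prelim}

We write $X\lesssim Y$ if $X\leq CY$ with an absolute constant $C$. We abbreviate
$$F(u)=|u|^6u,\qquad\norm{\cdot}_p=\norm{\cdot}_{L^p(\R^3)},\qquad\norm{u}_{S(J)}=\norm{u}_{L^{15}_{t,x}(J\times\R^3)}.$$

The linear estimates we need (see \cite{C,KVnotes}) are
\begin{align}
\label{eq-disp}\norm{e^{it\Delta}\phi}_p&\lesssim|t|^{-3(\frac12-\frac1p)}\norm{\phi}_{p'},\qquad2\leq p\leq\infty,\\
\label{eq-str}\norm{e^{it\Delta}\phi}_{S(\R)}&\lesssim\norm{\phi}_{\dot H^{s_c}},
\end{align}
and, for $iw_t+\Delta w=G$ on an interval $J\ni t_0$,
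\begin{align}
\label{eq-str2}\norm{w}_{L_t^\infty L_x^2}+\norm{w}_{L^{10/3}_{t,x}}\lesssim\norm{w(t_0)}_2+\norm{G}_{L^{10/7}_{t,x}}.
\end{align}

We also use the Sobolev inequality $\norm{G}_{3/2}\lesssim\norm{\nabla G}_1$ for $G\in L^{3/2}(\R^3)$, the Hardy--Littlewood--Sobolev inequality
\begin{align}
\label{eq-hls}\big\lVert|t|^{-9/10}*k\big\rVert_{L^{15}(\R)}\lesssim\norm{k}_{L^6(\R)},
\end{align}
and the Sobolev and Hardy inequalities
\begin{align}
\label{eq-hardy}\norm{\phi}_9+\norm{\nabla\phi}_{9/4}+\big\lVert|x|^{-7/6}\phi\big\rVert_2+\big\lVert|x|^{-1/6}\nabla\phi\big\rVert_2\lesssim\norm{\phi}_{\dot H^{s_c}}.
\end{align}
If $\phi$ is radial, then Cauchy--Schwarz and \eqref{eq-hardy} give
\begin{align}
\label{eq-radial}|\phi(x)|\leq\int_{|x|}^\infty|\partial_r\phi|\,dr\lesssim|x|^{-1/3}\big\lVert|x|^{-1/6}\nabla\phi\big\rVert_2\lesssim|x|^{-1/3}\norm{\phi}_{\dot H^{s_c}}.
\end{align}

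For a solution $u$ and a real $\psi\in C_c^\infty(\R^3)$, the function $V(t)=\int\psi|u(t)|^2\,dx$ satisfies the virial identities
\begin{align}
\label{eq-V1}V'&=2\int\nabla\psi\cdot\iIm(\bar u\nabla u)\,dx,\\
\label{eq-V2}V''&=\int\Big(4\sum_{j,k}\psi_{jk}\iRe(\bar u_ju_k)-(\Delta^2\psi)|u|^2+\tfrac32(\Delta\psi)|u|^8\Big)\,dx,
\end{align}
where subscripts denote spatial derivatives. At our regularity these follow by mollifying the equation in $x$, since $u\in C_tH^1_{\mathrm{loc}}$ and $F(u)\in L^{15/7}_{t,x}\subset L^2_{\mathrm{loc}}$ on compact time intervals.

Lastly, we recall the local theory (see \cite{CW,KVnotes} and \cite[Theorem 1.4]{Murphy}). Each $u_0\in\dot H^{s_c}$ gives rise to a unique maximal-lifespan solution, which is radial if $u_0$ is. Its lifespan $\Imax$ is open, and $\Imax=\R$ if $\norm{u}_{S(\Imax)}<\infty$. Higher regularity persists in the following standard form.

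\begin{lemma}
\label{lem-persist}
There is an absolute constant $C_1$ such that, if $u$ solves \eqref{eq-nls} on a compact interval $I\ni0$ and $u_0\in\dot H^{s_c}\cap\dot H^{s_c+1}$, then
$$\sup_{t\in I}\norm{u(t)}_{\dot H^{s_c+1}}\leq\norm{u_0}_{\dot H^{s_c+1}}\exp\big(C_1(1+\norm{u}_{S(I)}^{15})\big).$$
\end{lemma}

\begin{proof}
Let $s=s_c+1$. Since $F(u)=u^4\bar u^3$, the fractional product rule \cite{GO} gives $\norm{|\nabla|^sF(u)}_{10/7}\lesssim\norm{u}_{15}^6\norm{|\nabla|^su}_{10/3}$. Let $Z(J)$ be the left side of \eqref{eq-str2} for $w=|\nabla|^su$. Then
$$Z(J)\lesssim\norm{u(t_0)}_{\dot H^s}+\norm{u}_{S(J)}^6Z(J),\qquad t_0\in J\subset I.$$
The same estimate bounds the Picard iterates of the local theory, on time intervals whose length is uniform because $u(I)$ is compact in $\dot H^{s_c}$. Hence $Z(I)<\infty$. It follows that $Z(J)\lesssim\norm{u(t_0)}_{\dot H^s}$ when $\norm{u}_{S(J)}$ is below a small absolute constant. Divide $I$ into $O(1+\norm{u}_{S(I)}^{15})$ such intervals and iterate.
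\end{proof}

\section{Proof of Proposition \ref{prop-main}}
\label{sec-prop}

Let $u$, $E$ and $I=[t_-,t_+]$ be as in the proposition, and let $u_\pm(t)=e^{i(t-t_\pm)\Delta}u(t_\pm)$. For $t\in I$ define
$$f(t)=\norm{u(t)}_{15},\qquad g(t)=\int|u(t)|^6|\nabla u(t)|\,dx,\qquad m(t)=\int\frac{|u(t)|^8}{|x|}\,dx,$$
and set all three functions equal to zero outside $I$.

\subsection{Reduction to one variable}

\begin{lemma}
\label{lem-scalar}
For almost every $t\in I$,
\begin{align}
\label{eq-f}f(t)&\lesssim\norm{u_+(t)}_{15}+\int_t^\infty\frac{g(s)}{(s-t)^{9/10}}\,ds,\\
\label{eq-gf}g(t)&\lesssim E^{9/2}f(t)^{5/2},\\
\label{eq-gm}g(t)&\lesssim E^3m(t)^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality gives the two bounds
\begin{align*}
g&\leq\norm{\nabla u}_{9/4}\norm{u}_9^{7/2}\norm{u}_{15}^{5/2},\\
g&\leq\big\lVert|x|^{1/3}u\big\rVert_\infty^2\,\big\lVert|x|^{-1/6}\nabla u\big\rVert_2\,\big\lVert|x|^{-1/2}|u|^4\big\rVert_2.
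\end{align*}
By \eqref{eq-hardy} and \eqref{eq-radial}, these imply \eqref{eq-gf} and \eqref{eq-gm}.

Next let $G\in L^{3/2}$ with $\nabla G\in L^1$, and put $w=e^{i\tau\Delta}G$ with $\tau\neq0$. By \eqref{eq-disp} and the Sobolev inequality,
$$\norm{w}_3\lesssim|\tau|^{-1/2}\norm{\nabla G}_1,\qquad\norm{\nabla w}_\infty\lesssim|\tau|^{-3/2}\norm{\nabla G}_1.$$
Comparing $w$ with its averages over balls of radius $r=|\tau|^{1/2}$, we find
$$\norm{w}_\infty\lesssim r^{-1}\norm{w}_3+r\norm{\nabla w}_\infty\lesssim|\tau|^{-1}\norm{\nabla G}_1.$$
Therefore
$$\norm{e^{i\tau\Delta}G}_{15}\leq\norm{w}_3^{1/5}\norm{w}_\infty^{4/5}\lesssim|\tau|^{-9/10}\norm{\nabla G}_1.$$
For almost every $s\in I$ we have $u(s)\in L^9\cap L^{15}$, so that $G=F(u(s))$ lies in $L^{3/2}$ and $\norm{\nabla G}_1\lesssim g(s)<\infty$. Duhamel's formula with $t_0=t_+$ and Minkowski's inequality now give \eqref{eq-f}.
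\end{proof}

\subsection{Morawetz control}

\begin{lemma}
\label{lem-morawetz}
Suppose that $0\in I$. For every $b>0$ and every integer $N\geq1$,
$$\int_b^{2^Nb}t^{-2/3}m(t)\,dt\lesssim E^6N^{5/6}.$$
\end{lemma}

\begin{proof}
Let $\mu(R)=R^{-7/6}\norm{u(0)}_{L^2(|x|\leq2R)}$. We first show that
\begin{align}
\label{eq-mor}\int_0^Tm(t)\,dt\lesssim ER^{4/3}\mu(R)+E^8TR^{-2/3}\qquad\text{for all }T,R>0.
\end{align}
We may assume that $T\leq t_+$ and, by the scaling \eqref{eq-scaling}, that $R=1$.

Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|x|\leq1$. For $0<\epsilon\leq1$, apply \eqref{eq-V1} and \eqref{eq-V2} with
$$\psi=(3-\rho)\chi^2\geq0,\qquad\rho=(|x|^2+\epsilon^2)^{1/2}.$$
The constants below are independent of $\epsilon$. The function $\rho$ is convex, with $\Delta\rho\geq2/\rho$ and $\Delta^2\rho=-15\epsilon^4\rho^{-7}\leq0$. So for $|x|\leq1$ the integrand in \eqref{eq-V2} is at most $-3|u|^8/\rho$. For $1\leq|x|\leq2$ it is $O(|\nabla u|^2+|u|^2+|u|^8)$, and this region contributes $O(E^8)$ by \eqref{eq-hardy}. Thus
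\begin{align}
\label{eq-mor2}\int_0^T\int_{|x|\leq1}\frac{|u|^8}{\rho}\,dx\,dt\lesssim|V'(0)|+|V'(T)|+E^8T.
\end{align}

Since $|\nabla\psi|\lesssim\chi\lesssim\psi^{1/2}$, identity \eqref{eq-V1} and Cauchy--Schwarz give $|V'|\lesssim EV^{1/2}$. Hence $V^{1/2}$ is Lipschitz with constant $O(E)$. As $V(0)^{1/2}\lesssim\mu(1)$, we obtain
$$|V'(0)|+|V'(T)|\lesssim E\mu(1)+E^2T.$$
Insert this in \eqref{eq-mor2} and let $\epsilon\to0$. Since $\int_{|x|>1}|x|^{-1}|u|^8\,dx\lesssim\norm{u}_9^8\lesssim E^8$ by H\"older's inequality, \eqref{eq-mor} follows.

Now let $K>0$, and put $T_j=2^jb$ and $R_j=KT_j^{1/2}$ for $1\leq j\leq N$. Summing a geometric series and using Hardy's inequality \eqref{eq-hardy},
$$\sum_j\mu(R_j)^2=\int|u(0,x)|^2\sum_{j:\,2R_j\geq|x|}R_j^{-7/3}\,dx\lesssim\int\frac{|u(0,x)|^2}{|x|^{7/3}}\,dx\lesssim E^2.$$
Thus $\sum_j\mu(R_j)\lesssim EN^{1/2}$, and \eqref{eq-mor} with $(T,R)=(T_j,R_j)$ yields
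$$\int_b^{2^Nb}t^{-2/3}m(t)\,dt\lesssim\sum_{j=1}^NT_j^{-2/3}\int_0^{T_j}m(t)\,dt\lesssim E^2K^{4/3}N^{1/2}+E^8K^{-2/3}N.$$
Take $K=E^3N^{1/4}$.
\end{proof}

\subsection{Control on a short interval}

Set
$$\eta=cE^{-3},\qquad N=\big\lceil(E^6/\eta)^{12}\big\rceil=\big\lceil c^{-12}E^{108}\big\rceil,$$
where $c\in(0,1)$ is an absolute constant chosen at the end of the next proof. The implicit constants in that proof do not depend on $c$.

\begin{lemma}
\label{lem-short}
If $[t_0,t_0+L]\subset I$ and $\norm{u_+}_{S([t_0,t_0+L])}\leq\eta$, then
$$\norm{u}_{S([t_0,t_0+2^{-N}L])}\leq1.$$
\end{lemma}

\begin{proof}
Translate time so that $t_0=0$. For $h>0$, the influence of the times beyond $h$ is measured by
$$P(h)=\int_h^\infty\frac{g(s)}{(s-h)^{9/10}}\,ds.$$
We first find a scale $h$ at which this is small. By \eqref{eq-gm}, Cauchy--Schwarz and Lemma \ref{lem-morawetz}, for every $b>0$,
$$\int_b^{2^Nb}s^{1/6}g(s)\,\frac{ds}{s}\lesssim E^3N^{1/2}\Big(\int_b^{2^Nb}s^{-2/3}m(s)\,ds\Big)^{1/2}\lesssim E^6N^{11/12}\leq\eta N.$$
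Substituting $s=\sigma h$ in $P(h)$ and using Tonelli's theorem, we get
$$\int_{2^{-N}L}^Lh^{1/15}P(h)\,\frac{dh}{h}=\int_1^\infty\bigg(\int_{2^{-N}\sigma L}^{\sigma L}s^{1/6}g(s)\,\frac{ds}{s}\bigg)\frac{d\sigma}{(\sigma-1)^{9/10}\sigma^{1/6}}\lesssim\eta N.$$
The integral in $\sigma$ converges because $\frac9{10}<1<\frac9{10}+\frac16$. The interval $[2^{-N}L,L]$ has measure $N\log2$ with respect to $dh/h$, so it contains a point $h$ with
\begin{align}
\label{eq-good}h^{1/15}P(h)\lesssim\eta.
\end{align}

Fix this $h$. For $t<h$, the part of the integral in \eqref{eq-f} over $s>h$ is at most $P(h)$. Applying \eqref{eq-gf} to the remaining part, we have for almost every $t\in(0,h)$
$$f(t)\lesssim\norm{u_+(t)}_{15}+P(h)+E^{9/2}\int_t^h\frac{f(s)^{5/2}}{(s-t)^{9/10}}\,ds.$$
Let $X(\tau)=\norm{f}_{L^{15}(\tau,h)}$ for $0\leq\tau\leq h$. Taking $L^{15}(\tau,h)$ norms, and using the hypothesis on $u_+$ together with \eqref{eq-good} and \eqref{eq-hls}, we obtain
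$$X(\tau)\leq C_*\big(\eta+E^{9/2}X(\tau)^{5/2}\big)$$
with an absolute constant $C_*\geq1$.

Choose $c$ so that $(2C_*)^{5/2}c^{3/2}<1$; in particular $2C_*c<1$. Since $E^{9/2}\eta^{3/2}=c^{3/2}$, the last inequality excludes the value $X(\tau)=2C_*\eta$. The function $X$ is continuous and $X(h)=0$, so $\norm{u}_{S([0,h])}=X(0)<2C_*\eta<1$. As $h\geq2^{-N}L$, the lemma follows.
\end{proof}

\subsection{Conclusion of the argument}

By \eqref{eq-str}, we can divide $I$ into $O((E/\eta)^{15})=O(E^{60})$ intervals $J$, each satisfying
$$\norm{u_+}_{S(J)}\leq\eta\qquad\text{and}\qquad\norm{u_-}_{S(J)}\leq\eta.$$
Fix one of them, write $|J|=2L$, and cut its left half into $2^N$ pieces of length $2^{-N}L$. If $t_0$ is the left endpoint of a piece, then $[t_0,t_0+L]\subset J$. By Lemma \ref{lem-short}, each piece contributes at most $1$ to $\iint|u|^{15}\,dx\,dt$.

The right half of $J$ is handled by applying the same reasoning to the solution $\overline{u(-t,x)}$, for which the role of $u_+$ is played by $\overline{u_-(-t,x)}$. Summing over $J$ gives
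$$\int_I\int_{\R^3}|u|^{15}\,dx\,dt\lesssim E^{60}\,2^N.$$
Since $N\lesssim E^{108}$, Proposition \ref{prop-main} is proved.\qed

\section{Proof of Theorem \ref{thm-main}}
\label{sec-thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Given $E$ and $M$, set
$$\Lambda=\exp\big(C_0(3E)^{108}\big),\qquad B=(1+M)\exp\big(C_1(1+\Lambda)\big).$$
Choose $\delta_0\in(0,1)$ so that $B^{\delta_0}\leq2$ and $M^{\delta_0}\geq1/2$, and let $0<\delta<\delta_0$.

By continuity in $\dot H^{s_c}$ and Fatou's lemma, the bound \eqref{eq-hyp} holds at every $t\in\Imax$. Interpolation between $\dot H^{s_c-\delta}$ and $\dot H^{s_c+1}$ therefore shows that
\begin{align}
\label{eq-interp}\norm{u(t)}_{\dot H^{s_c+1}}\leq B\quad\Longrightarrow\quad\norm{u(t)}_{\dot H^{s_c}}\leq E^{\frac1{1+\delta}}B^{\frac\delta{1+\delta}}\leq2E.
\end{align}
In particular $\norm{u_0}_{\dot H^{s_c}}\leq2E$.

Suppose that $\norm{u(t_1)}_{\dot H^{s_c}}=3E$ for some $t_1\in\Imax$, and take such a $t_1$ closest to $0$. On the interval $I$ with endpoints $0$ and $t_1$, Proposition \ref{prop-main} gives $\norm{u}_{S(I)}^{15}\leq\Lambda$. Lemma \ref{lem-persist} then gives $\norm{u(t_1)}_{\dot H^{s_c+1}}\leq B$, and \eqref{eq-interp} yields a contradiction.

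Hence $\norm{u(t)}_{\dot H^{s_c}}<3E$ throughout $\Imax$. Applying Proposition \ref{prop-main} on every compact subinterval, we get $\norm{u}_{S(\Imax)}^{15}\leq\Lambda$, and so $\Imax=\R$. Finally, put $y=EM^\delta$. Then $E\leq2y$, and $y^{108}\leq1+y^C$ for any $C\geq108$. Thus
$$\norm{u}_{S(\R)}\leq\Lambda\leq\exp\big(6^{108}C_0\,y^{108}\big)\leq C\exp(Cy^C)$$
for a sufficiently large absolute constant $C$, as claimed.
\end{proof}

\begin{remark}
The same proof gives the variant in \cite[Section 4]{Bulut}, in which $s_c+1$ is replaced by $s_c+\epsilon$ for any $\epsilon>0$. The constant $C_1$, and hence $\delta_0$, then depend on $\epsilon$, and the exponents in \eqref{eq-interp} become $\epsilon/(\epsilon+\delta)$ and $\delta/(\epsilon+\delta)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

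\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, preprint (2026), arXiv:2609.23685.

\bibitem{Bulut} A. Bulut, \emph{Blow-up criteria below scaling for defocusing energy-supercritical NLS and quantitative global scattering bounds}, Amer. J. Math. 145 (2023), 543--567. Numbering refers to arXiv:2001.05477.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave and F. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3d radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

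\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014), 1128--1157.

\bibitem{G} M. Grillakis, \emph{On nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 25 (2000), 1827--1844.

\bibitem{KV} R. Killip and M. Visan, \emph{Energy-supercritical NLS: critical $\dot H^s$-bounds imply scattering}, Comm. Partial Differential Equations 35 (2010), 945--987.

\bibitem{KVnotes} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. 17, Amer. Math. Soc., 2013.

\bibitem{LS} J. E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{MR} F. Merle and P. Rapha\"el, \emph{Blow up of the critical norm for some radial $L^2$ super critical nonlinear Schr\"odinger equations}, Amer. J. Math. 130 (2008), 945--978.

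\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022), 247--413.

\bibitem{Murphy} J. Murphy, \emph{The radial defocusing nonlinear Schr\"odinger equation in three space dimensions}, Comm. Partial Differential Equations 40 (2015), 265--308. Numbering refers to arXiv:1401.4766.

\bibitem{Tao} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}, New York J. Math. 11 (2005), 57--80.

\end{thebibliography}

\end{document}
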